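\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}
\newtheorem{bsp}{Example}
\newtheorem{rem}{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Equivalence Classes of Staged Trees with Repeated Stages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
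\maketitle

\begin{abstract}
We characterize statistical equivalence for all staged trees, with no square-free hypothesis. Two trees define the same model exactly when swaps and resizes bring them to a common parametrization. Equivalently, they are connected by swaps, resizes and a third local operator which inserts an unobserved floret. For square-free trees the third operator is unnecessary, and quadratically many elementary steps suffice, each preserving the model. In general no local operation within the class can replace it: some equivalence classes split into two parts whose members differ in more than a third of their florets.
\end{abstract}

\noindent\textit{MSC:} Primary 62H22; secondary 62R01, 05C05.\\
\textit{Keywords:} Algebraic Statistics, Chain Event Graphs, Imsets, Staged Trees.

\section{Introduction}

A \emph{staged tree} is an event tree in which certain vertices are required to share their transition probabilities~\cite{SA}. These trees, and the Chain Event Graphs which encode them, include the discrete Bayesian networks (BNs). Different trees can define the same set of distributions, and are then called \emph{statistically equivalent}. Data cannot separate such trees, so model search, the choice of a score and causal interpretation all depend on knowing the equivalence classes. For BNs, Chickering~\cite{Ch} showed that each class is connected by reversals of covered edges, none of which leaves the class.

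The corresponding theorem for staged trees is due to G\"orgen and Smith~\cite[Theorem~1]{GS}. It states that two \emph{square-free} staged trees are equivalent if and only if they are related by two operators, the \emph{swap} and the \emph{resize}. This leaves two questions open. First, square-freeness forbids any path to visit a stage twice, which excludes even two tosses of one coin. Second, the operators there may be composites of so-called na\"ive steps, which need not preserve the model. This matters, because any two trees on the same atoms are joined by na\"ive resizes through a single floret. We will also see that a composite of na\"ive swaps between two square-free staged trees can change the model.

Later work has approached equivalence from several sides. An algorithm in~\cite{GBRS} lists the trees with a given square-free interpolating polynomial. Duarte and Solus~\cite{DS} give a graphical criterion for the subclass of CStrees. G\"orgen, Maraj and Nicklasson~\cite{GMN} apply swaps and resizes to trees with repeated stages in order to study toric structure. Closest to our method is the work of Duarte, Marigliano and Sturmfels~\cite{DMS}, which builds on~\cite{Huh,CC}. They show that every staged tree model has a rational maximum likelihood estimator, determined by a unique minimal \emph{Horn pair}. This gives an algebraic test for equivalence, but does not show how to pass from one tree to another.

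Here we answer both questions. Theorem~\ref{thm:main} shows that any two equivalent staged trees can be given the same parametrization by elementary, model-preserving swaps and resizes, with a sharp bound on the number of resizes. It also provides a complete invariant, analogous to Studen\'y's standard imset of a BN~\cite{St}. With one further operator, \emph{padding}, the two trees themselves are connected. For square-free trees padding is not needed (Theorem~\ref{thm:sf}), so the theorem of~\cite{GS} holds in the strong form known for BNs.

One might hope that padding could always be avoided. Theorem~\ref{thm:gap} shows that swaps and resizes already fail on twelve atoms, with each stage visited at most twice on a path. It shows further that any set of operations which connects all classes from within must sometimes replace more than a third of an arbitrarily large tree in one step.

Section~\ref{sec:models} fixes notation. Section~\ref{sec:char} introduces the operators and proves the characterization. Section~\ref{sec:classes} analyzes classes which are not locally connected, and Section~\ref{sec:disc} gives a consequence for scoring. Numbered results of~\cite{GS} refer to its arXiv version. None of our proofs depends on them.

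\section{Staged Tree Models and Their Count Vectors}\label{sec:models}

Fix a finite set $\Omega$ of $n\ge2$ \emph{atoms}. An \emph{event tree} is a finite rooted tree in which every vertex other than a leaf has at least two children. Such a vertex, together with its outgoing edges, is a \emph{floret}. A tree with $n$ leaves has at most $n-1$ florets.

\begin{mydef}[Staged tree]
A \emph{staged tree} $\T$ on $\Omega$ is an event tree whose leaves are identified with $\Omega$ and whose edges are labelled. The labels within a floret are distinct, and the label sets of any two florets are equal or disjoint. These label sets are the \emph{stages}, and a vertex is \emph{in} the stage of its floret. The tree is \emph{square-free} if no root-to-leaf path visits a stage twice.
\end{mydef}

We regard trees as equal if they differ only in the names of their labels. The \emph{monomial} of a vertex is the product of the labels on the path leading to it. The \emph{model} $\PP_\T$ is the set of distributions on $\Omega$ obtained by evaluating the leaf monomials at positive numbers which sum to one over each stage. Trees $\T$ and $\St$ on $\Omega$ are \emph{statistically equivalent} if $\PP_\T=\PP_\St$. The sum $c$ of the leaf monomials is the \emph{interpolating polynomial}. As in~\cite{GS}, we often specify a tree by a nested bracketing of $c$, with one bracket for each floret.

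\begin{mydef}[Count vectors]
For a label $x$, let $a_x\in\N^\Omega$ record the number of times $x$ occurs on the path to each atom. For a set $X$ of labels put $a_X=\sum_{x\in X}a_x$. The set $X$ is \emph{avoidable} if it contains no stage.
\end{mydef}

For a stage $s$, the vector $a_s$ counts visits to $s$. We call a nonzero vector in $\N^\Omega$ \emph{primitive} if its entries have greatest common divisor one.

\begin{lem}\label{lem:avoid}
The following hold in every staged tree.
\begin{enumerate}[(a)]
\item If $X$ is avoidable, then from every vertex there is a path to a leaf which uses no label of $X$.
\item If $X$ is avoidable and nonempty, then some entry of $a_X$ equals $1$. In particular every $a_x$ is primitive.
\item Distinct labels have distinct count vectors.
\item If $x$ lies in the stage $s$, then $\supp a_x\subsetneq\supp a_s$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), note that every floret has a label outside $X$. For (b), take an edge of least depth with a label in $X$, and continue from its end avoiding $X$. Single labels are avoidable because stages have at least two elements. For (c), take an edge of least depth labelled $x$ or $y$, say $x$, and continue avoiding $y$. This gives an atom $\omega$ with $a_x(\omega)>0=a_y(\omega)$. For (d), take a vertex of least depth in $s$ and continue avoiding $x$.
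\end{proof}

By part (c) we may \emph{identify each label with its count vector}, and we do so whenever we compare two trees. A stage is then a finite subset of $\N^\Omega$, and $a_s$ is the sum of its elements.

\begin{mydef}[Parametrization]
The \emph{parametrization} $\Sigma_\T$ of $\T$ is the set of its stages, viewed as subsets of $\N^\Omega$. Two trees are \emph{polynomially equivalent} if they have the same set of labels, viewed as vectors.
\end{mydef}

Thus polynomially equivalent trees give each atom the same monomial. Trees with the same parametrization also impose the same sum-to-one conditions, and so have the same model. Polynomial equivalence alone is claimed to imply statistical equivalence in~\cite[Lemma~1]{GS} and~\cite[Section~3]{GBRS}. The next example shows that it does not, even for square-free trees.

\begin{bsp}\label{bsp:parity}
Let $i,j,k,l\in\{0,1\}$ and $m\in\{0,1,2\}$, and let $\Omega$ consist of the $24$ tuples $(i,j,k,l,m)$ with $i+j+k$ even. Reading $i+j$ and $k+j$ modulo $2$, consider
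\[
\T:\ \sum_{i,l}x_{il}\Bigl(\sum_j y_j\Bigl(\sum_m z_{i+j,m}\Bigr)\Bigr),
\qquad
\St:\ \sum_{k,m}z_{km}\Bigl(\sum_j y_j\Bigl(\sum_l x_{k+j,l}\Bigr)\Bigr).
\]
Both are square-free staged trees, and both give the atom $(i,j,k,l,m)$ the monomial $x_{il}y_jz_{km}$. Every distribution in $\PP_\St$ makes $k$ and $j$ independent. But if we choose $x_{00}+x_{01}=1/3$ in $\T$, then $P(k=0\mid j=0)=1/3$ and $P(k=0\mid j=1)=2/3$. So $\PP_\T\ne\PP_\St$.

The two trees are also related by na\"ive swaps in the sense of~\cite{GS}. One moves the stage $\{y_0,y_1\}$ to the root, reverses the four resulting products $(\sum_lx_{il})(\sum_mz_{km})$, and moves that stage back.
\end{bsp}

\section{A Characterization of All Staged Tree Models}\label{sec:char}

We use only the most elementary forms of the operators of~\cite{GS}, for which preservation of the model is immediate. We first show that their availability can be read from the count vectors. We then use the likelihood to find an operation which brings two equivalent trees closer together.

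\subsection{The Swap and Resize Operators}

\begin{mydef}[Swap]
Suppose that a vertex $v$ is in stage $s$ and that all its children are in stage $t$. The \emph{swap at $v$} puts $v$ in stage $t$ and its children in stage $s$. For $x\in s$ and $y\in t$, the subtree formerly reached from $v$ by $x$ and then $y$ is now reached by $y$ and then $x$.
\end{mydef}

A swap is undone by another swap, and it does not change the parametrization. We allow $s=t$, a case which cannot arise in a square-free tree. The following rearrangement appears, as a single operation, in~\cite[Section~2.1]{GMN}.

\begin{lem}\label{lem:pull}
Suppose that every path from a vertex $v$ to a leaf uses a label of the stage $t$. Then swaps within the subtree rooted at $v$ put $v$ in stage $t$. The number of swaps needed is less than the number of leaves below $v$.
\end{lem}

\begin{proof}
If $v$ is in $t$ there is nothing to do. Otherwise each child of $v$ satisfies the hypothesis. By induction, put each child in stage $t$, and then swap at $v$. If the children have $n_1,\dots,n_r$ leaves below them, this takes at most $1+\sum(n_i-1)<\sum n_i$ swaps, since $r\ge2$.
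\end{proof}

\begin{mydef}[Resize]
Let $s$ be a stage and let $I\subsetneq s$ have at least two elements. The \emph{split} of $s$ along $I$ gives each vertex in $s$ a new child, joined to it by an edge with a new label $z$, and moves the edges labelled by $I$ to that child. The inverse operation is a \emph{merge}. It applies to a label $z$ and a stage $t$ when the vertices in $t$ are exactly the ends of the edges labelled $z$, and it contracts these edges. A \emph{resize} is a split or a merge.
\end{mydef}

A split keeps the count vectors of all old labels, and the new label has $a_z=a_I$. Its effect on the parametrization is therefore to replace
\begin{equation}\label{eq:split}
s\qquad\text{by}\qquad I\quad\text{and}\quad (s\setminus I)\cup\{a_I\}.
\end{equation}
It preserves the model. Indeed, putting $\theta'_z=\sum_{x\in I}\theta_x$ and $\theta'_x=\theta_x/\theta'_z$ for $x\in I$, and keeping all other values, is a bijection of parameter spaces which fixes the probability of every atom.

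\begin{lem}\label{lem:merge}
Suppose that a label $z$ and a stage $t$ satisfy $a_z=a_t$. Then after some swaps the merge of $z$ and $t$ applies. In a square-free tree, fewer than $n$ swaps suffice.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:avoid}(d), $z\notin t$. Call a vertex \emph{neutral} if each path from it to a leaf uses $z$ as often as it visits $t$. The root is neutral. We show, by induction on the number of leaves, that the subtree at a neutral vertex $v$ can be rearranged so that its vertices in $t$ are exactly the ends of its $z$-edges.

This is trivial for a leaf. Otherwise $v$ is not in $t$, because some path from $v$ avoids $z$. A child reached by a label other than $z$ is therefore neutral, and we apply induction to it. If a child $v'$ is reached by $z$, then every path from $v'$ visits $t$ exactly once more than it uses $z$. Put $v'$ in stage $t$ by Lemma~\ref{lem:pull}. Its children are then neutral, and we apply induction to them.

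In a square-free tree no $z$-edge lies below another. Lemma~\ref{lem:pull} is then applied only to disjoint subtrees, which gives the bound.
\end{proof}

So the possible resizes depend only on the parametrization. More precisely, suppose that two parametrizations are related by~\eqref{eq:split}. Then \emph{any} tree with either one can be turned into a tree with the other by swaps and one resize.

\subsection{The Imset and the Matching of Stages}

\begin{mydef}[Imset]
The \emph{imset} of $\T$ is the integer-valued function on $\N^\Omega$ given by
\[
\mu_\T(b)=\#\{\text{labels }x: a_x=b\}-\#\{\text{stages }s: a_s=b\}.
\]
For a primitive vector $\beta$, put $w_\T(\beta)=\sum_{k\ge1}k\,\mu_\T(k\beta)$.
\end{mydef}

Up to sign, the nonzero vectors $w_\T(\beta)\beta$ are the rows of the minimal Horn matrix, so the second assertion below is contained in~\cite{DMS}. We include a short direct proof.

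\begin{lem}\label{lem:lik}
If $\mu_\T=\mu_\St$, then $\PP_\T=\PP_\St$. If $\PP_\T=\PP_\St$, then $w_\T=w_\St$.
\end{lem}

\begin{proof}
For $u\in\R^\Omega_{>0}$, the log-likelihood $\sum_\omega u_\omega\log p_\omega$ equals $\sum_x\ip{a_x}{u}\log\theta_x$. Its maximum over $\PP_\T$ is attained at $\theta_x=\ip{a_x}{u}/\ip{a_s}{u}$ for $x\in s$, and has the value
\[
\ell_\T(u)=\sum_b\mu_\T(b)\,\ip{b}{u}\log\ip{b}{u}.
\]
By Gibbs' inequality, a positive distribution $p$ lies in $\PP_\T$ if and only if $\ell_\T(p)=\sum_\omega p_\omega\log p_\omega$. So $\mu_\T$ determines $\PP_\T$.

Conversely, $\PP_\T$ determines $\ell_\T$. The second derivative of $\ell_\T$ in the direction $\mathbf 1=(1,\dots,1)$ is
\[
\sum_{\beta\text{ primitive}}w_\T(\beta)\,\frac{\ip{\beta}{\mathbf 1}^2}{\ip{\beta}{u}}.
\]
The rational functions $1/\ip{\beta}{u}$ have their poles on distinct hyperplanes, and so are linearly independent. Hence $\ell_\T$ determines $w_\T$.
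\end{proof}

When comparing two trees, we call a stage \emph{unmatched} if it belongs to only one of them. A label of a tree is \emph{unmatched} if it lies in an unmatched stage of that tree. The next lemma is the main step of the paper. The difficulty caused by repeated stages is that a stage may have a count vector $ka_z$ with $k\ge2$. Such a stage outweighs the label $z$ in $w_\T$, but cannot be merged with it.

\begin{lem}\label{lem:key}
Let $\T$ and $\St$ be statistically equivalent, with $\Sigma_\T\ne\Sigma_\St$. Then at least one of the following holds.
\begin{enumerate}[(A)]
\item One of the trees has an unmatched label $z$ and an unmatched stage $t$ with $a_z=a_t$.
\item An unmatched stage of one tree is a proper subset of an unmatched stage of the other.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that both fail. The shared stages and their labels contribute equally to $w_\T$ and $w_\St$. By Lemma~\ref{lem:lik}, deleting these contributions leaves the same function $w$ for both trees. Labels are primitive and pairwise distinct, so for \emph{either} tree
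\[
w(\beta)=\varepsilon-\sum_t k_t .
\]
Here $\varepsilon$ is $1$ if $\beta$ is an unmatched label of that tree and $0$ otherwise. The sum runs over its unmatched stages $t$ with $a_t=k_t\beta$ for some integer $k_t\ge1$. If $\varepsilon=1$ then every $k_t\ge2$, because (A) fails. For either tree we deduce:
\begin{enumerate}[(i)]
\item $w(\beta)<0$ if and only if the tree has an unmatched stage whose count vector is a multiple of $\beta$.
\item If $w(\beta)>0$, then $\beta$ is an unmatched label of the tree. No unmatched label has $w=0$.
\end{enumerate}
We also have:
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item If $t$ is an unmatched stage of one tree and $w(x)>0$ for all $x\in t$, then $t$ is an avoidable set of unmatched labels of the other tree.
\end{enumerate}
Indeed, by (ii) the elements of $t$ are unmatched labels of the other tree. A stage of that tree contained in $t$ would be unmatched and different from $t$, which is case (B).

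We claim that $w$ is positive on all unmatched labels of both trees. If not, choose an unmatched label $z$ with $w(z)<0$ whose support is as small as possible. By (i) and the failure of (A), its tree has an unmatched stage $t$ with $a_t=ka_z$ and $k\ge2$. By Lemma~\ref{lem:avoid}(d), every $x\in t$ has smaller support than $z$, so $w(x)>0$. By (iii), $t$ is avoidable in the other tree. Lemma~\ref{lem:avoid}(b), applied in that tree, shows that $a_t$ has an entry equal to $1$. This contradicts $k\ge2$ and proves the claim.

One of the trees, say $\T$, has an unmatched stage. Choose a vertex $v$ of $\T$ of least depth among those in unmatched stages, and let $s$ be its stage. Applying (i) to both trees gives an unmatched stage $t$ of $\St$ with $a_t$ proportional to $a_s$. By the claim and (iii), $t$ is an avoidable set of unmatched labels of $\T$. The path from the root to $v$ uses no unmatched label. Continue it to an atom $\omega$, avoiding $t$. Then $a_s(\omega)>0$ and $a_t(\omega)=0$, which contradicts proportionality.
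\end{proof}

\begin{prop}\label{prop:match}
Let $\T$ and $\St$ be statistically equivalent. Then swaps and resizes turn $\T$ into a tree with parametrization $\Sigma_\St$. If there are $\delta>0$ unmatched stages in total, then at most $\delta-2$ resizes are needed. Swaps are used only to prepare merges as in Lemma~\ref{lem:merge}.
\end{prop}

\begin{proof}
We first allow changes to both trees. Suppose $\delta>0$ and apply Lemma~\ref{lem:key}.

In case (A), let $s$ be the stage containing $z$, and merge $z$ and $t$ using Lemma~\ref{lem:merge}. This removes the two unmatched stages $s$ and $t$ from one tree and creates the stage $r=(s\setminus\{z\})\cup t$.

In case (B), let $I\subsetneq s$ be the two stages, and split $s$ along $I$. This removes the unmatched stage $s$, makes $I$ a shared stage, and creates the stage $r=(s\setminus I)\cup\{a_I\}$.

In both cases $\delta$ falls by $3$ if $r$ is a stage of the other tree, and by $1$ otherwise. The trees remain equivalent, so we can repeat until $\delta=0$. The last step must lower $\delta$ by $3$, so there are at most $\delta-2$ steps.

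Now list the parametrizations reached from $\T$, followed in reverse order by those reached from $\St$. This is a chain from $\Sigma_\T$ to $\Sigma_\St$ whose consecutive members are related by~\eqref{eq:split}. By the observation after Lemma~\ref{lem:merge}, we can follow the whole chain starting from $\T$.
\end{proof}

The bound is sharp. For $n\ge3$, a single floret and a binary tree whose florets are all in different stages both represent the full simplex. Here $\delta=n$, and $n-2$ resizes are needed because each changes the number of stages by one.

\subsection{Statistical Equivalence and the Padding Operator}

It remains to connect trees which have the same parametrization. To do this we allow a tree to contain, temporarily, experiments whose outcome is not recorded. A \emph{marked tree} is defined like a staged tree, except that each leaf is marked with an atom and several leaves may carry the same mark. The probability of an atom is the sum of the probabilities of the leaves which carry it. Swaps and resizes act as before, and leaves keep their marks.

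\begin{mydef}[Padding]
A \emph{padding} replaces a leaf marked $\omega$ by a floret in a stage already present in the tree, with all the new leaves marked $\omega$.
\end{mydef}

Padding preserves the model because the labels of a stage sum to one. Padding and swapping correspond to the discardability and commutativity laws of probabilistic programming. The passage to a complete tree in the proof below is borrowed from Staton et al.~\cite[Section~3.2.2]{Sta}, who work with a fixed set of coins and also allow rational mixtures.

\begin{thm}\label{thm:main}
For arbitrary staged trees $\T$ and $\St$ on $\Omega$, the following are equivalent.
\begin{enumerate}[(a)]
\item $\T$ and $\St$ are statistically equivalent.
\item $\mu_\T=\mu_\St$.
\item Finitely many swaps and resizes turn $\T$ into a tree with the same parametrization as $\St$.
\item Finitely many swaps, resizes, paddings and inverse paddings turn $\T$ into $\St$.
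\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{prop:match} shows that (a) implies (c). The imset depends only on the parametrization. By~\eqref{eq:split}, a split adds one label and one stage, both with count vector $a_I$, and leaves the other count vectors unchanged. So (c) implies (b). By Lemma~\ref{lem:lik}, (b) implies (a). All the operators preserve the model, so (d) implies (a).

To show that (c) implies (d), we may assume $\Sigma_\T=\Sigma_\St$. After applying the same splits to both trees, we may also assume that all stages have two labels. Choose $D$ with $a_s(\omega)\le D$ for all stages $s$ and atoms $\omega$. Pad the leaf $\omega$ in the same way in both trees, until every path visits every stage exactly $D$ times. For each monomial and each mark, the two trees then have equally many leaves with that monomial and mark.

Fix a list $s_1,\dots,s_N$ containing each stage $D$ times. Using Lemma~\ref{lem:pull} from the root downwards, rearrange both trees so that all vertices at depth $i-1$ are in stage $s_i$. The leaves of each tree are now the words in $s_1\times\dots\times s_N$. The two markings differ by a permutation of these words which preserves monomials.

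Any two words with the same monomial are linked by a sequence of interchanges of two letters from the same stage. The monomial-preserving permutations are therefore generated by the transpositions of two words $e,e'$ which differ by one such interchange, say in positions $i$ and $j$. We realize this transposition by swaps. Swapping at all vertices of one depth interchanges two adjacent positions in every word. In this way we move positions $i$ and $j$ to the end. The two words become $vxy$ and $vyx$, where $\{x,y\}$ is a stage. The single swap at the vertex $v$ exchanges these two leaves and fixes all others. Moving the positions back, we have exchanged the marks of $e$ and $e'$ and no others.
\end{proof}

For square-free trees we never need to leave the equivalence class.

\begin{thm}\label{thm:sf}
Let $\T$ be a square-free staged tree on $n$ atoms. A staged tree $\St$ is statistically equivalent to $\T$ if and only if it can be obtained from $\T$ by swaps and resizes. At most $2n-4$ resizes and fewer than $3n^2$ swaps are needed. Every intermediate tree, and $\St$ itself, is a square-free staged tree with model $\PP_\T$.
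\end{thm}

\begin{proof}
The operators preserve the model. They also preserve the largest entry among the vectors $a_s$, since $a_I\le a_s$ in~\eqref{eq:split}. So they preserve square-freeness, which says that this entry is $1$.

Let $\St$ be equivalent to $\T$. The two trees have at most $2n-2$ stages in total. By Proposition~\ref{prop:match} and Lemma~\ref{lem:merge}, we reach a tree $\U$ with $\Sigma_\U=\Sigma_\St$ using at most $2n-4$ resizes and at most $n(2n-4)$ swaps. In particular $\St$ is square-free.

Let $t$ be the stage of the root of $\St$. Every atomic monomial contains a label of $t$, so Lemma~\ref{lem:pull} puts the root of $\U$ in $t$. By square-freeness, the atoms below the root edge $x\in t$ are, in both trees, exactly those whose monomial contains $x$. The corresponding subtrees thus have the same atoms, monomials and stages, and we repeat the argument inside them. At each depth of $\St$ we work in disjoint subtrees, using fewer than $n$ swaps in total. There are fewer than $n$ such depths.
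\end{proof}

We can now also say exactly what the interpolating polynomial determines. Call a tree \emph{reduced} if none of its labels has the same count vector as one of its stages. By Lemma~\ref{lem:merge}, swaps and merges turn every tree into a reduced one.

\begin{cor}\label{cor:poly}
Statistically equivalent reduced trees are polynomially equivalent. Two polynomially equivalent trees are statistically equivalent if and only if the multisets of count vectors of their stages coincide.
\end{cor}

\begin{proof}
The labels of a reduced tree are the vectors $b$ with $\mu_\T(b)>0$. Both statements now follow from Theorem~\ref{thm:main}(b).
\end{proof}

\begin{rem}
The trees of Example~\ref{bsp:parity} remain inequivalent under every permutation of the atoms. Both are reduced. In $\T$, each nonconstant stage vector is the sum of three labels whose supports have four atoms. In $\St$, no nonconstant stage vector dominates such a label.
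\end{rem}

\section{Analyzing Classes Which Are Not Locally Connected}\label{sec:classes}

Theorem~\ref{thm:main} shows how to find all parametrizations of a model. We next describe all trees with a given parametrization, and use this description to show that they can lie far apart.

For a stage $s$, let $\sigma_s=\sum_{x\in s}x$, with the labels treated as indeterminates. The \emph{floret polynomial} $q_s^\U$ of a tree $\U$ is the sum of the monomials of its vertices in $s$.

\begin{prop}\label{prop:q}
Fix the parametrization of a staged tree, with interpolating polynomial $c$. Polynomials $q_s$ with nonnegative integer coefficients are the floret polynomials of a tree with this parametrization if and only if
\begin{equation}\label{eq:q}
c+\sum_sq_s=1+\sum_s\sigma_sq_s .
\end{equation}
\end{prop}

\begin{proof}
In a tree, both sides are the sum of the monomials of all vertices. The left side lists them as leaves and non-leaves, and the right side as the root and children.

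Conversely, build a tree from~\eqref{eq:q} depth by depth. Once the florets at depths below $k$ are in place, the vertices at depth $k$ are listed by the degree-$k$ terms of the right side. Match them with the degree-$k$ terms of the left side, making each a leaf or a vertex in $s$ accordingly. Finally, assign each atom to a leaf with its monomial.
\end{proof}

For binary trees with the same parametrization, put
\[
\dist(\U,\U')=\tfrac12\sum_s\bigl\|q_s^{\U}-q_s^{\U'}\bigr\|_1 ,
\]
where $\|\cdot\|_1$ is the sum of the absolute values of the coefficients. Both trees have $n-1$ florets. If we pair off as many of their florets as possible by stage and monomial, the distance is the number left over in each tree. A swap moves a distance of at most $3$. Exchanging two subtrees, however large, whose roots have the same monomial moves a distance of $0$.

\begin{thm}\label{thm:gap}
Let $d\ge2$ be a power of two. There is a statistical equivalence class $\C$ of staged trees on $3d^2-d+2$ atoms with the following properties.
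\begin{enumerate}[(a)]
\item All members of $\C$ are binary and have the same parametrization. There are two stages, each visited at most $d$ times on any path.
\item $\C$ is the union of two nonempty sets $\C^+$ and $\C^-$ such that $\dist(\U^+,\U^-)\ge d^2$ for all $\U^+\in\C^+$ and $\U^-\in\C^-$.
\end{enumerate}
Every sequence of trees in $\C$ leading from $\C^+$ to $\C^-$ therefore replaces more than a third of the florets in a single step.
\end{thm}

\begin{proof}
Take stages $s=\{x_0,x_1\}$ and $t=\{y_0,y_1\}$, and write $\sigma=x_0+x_1$ and $\tau=y_0+y_1$. Consider a $d\times d$ checkerboard with grid points $(i,j)\in\{0,\dots,d\}^2$, where $i$ is the horizontal coordinate. Identify the point $(i,j)$ with the monomial
\[
x_0^{d-i}x_1^iy_0^{d-j}y_1^j .
\]
Identify each unit segment and each unit square with the greatest common divisor of its corners. Points, segments and squares then have degrees $2d$, $2d-1$ and $2d-2$. Multiplying a square by $\sigma$ gives the sum of its vertical sides, and multiplying it by $\tau$ gives the sum of its horizontal sides. Multiplying a vertical segment by $\tau$, or a horizontal one by $\sigma$, gives the sum of its endpoints. Color the square with lower left corner $(i,j)$ black if $i+j$ is even, and white otherwise.

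\emph{Step 1: a trunk which reaches every square.} An \emph{$m$-run} in $s$ is the tree which repeats $s$ until it has seen either $m$ equal outcomes or two different ones. It has $2m-1$ florets. Call its leaves $x_0^m$ and $x_1^m$ \emph{active}. Runs in $t$ are defined likewise.

Start from a single active vertex. For $m=d/2,d/4,\dots,1$ in turn, attach an $m$-run in $s$ at each active leaf, and then an $m$-run in $t$ at each active leaf of these runs. The monomials of the final active leaves sum to
\[
\prod_m(x_0^m+x_1^m)(y_0^m+y_1^m),
\]
which is the sum of the $d^2$ squares. This trunk has height $2d-2$, and its number of florets is
\[
\sum_m 3(2m-1)\Bigl(\frac d{2m}\Bigr)^2=2d^2-3d+1 .
\]

\emph{Step 2: two equivalent trees.} To form $\T^+$, attach an $s$-floret at each black square and a $t$-floret at each white square. The new leaves are the vertical sides of the black squares and the horizontal sides of the white squares. At each of these which lies on the boundary of the board, attach the floret whose leaves are its two endpoints. Form $\T^-$ in the same way with the colors exchanged.

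An interior segment borders one square of each color, so it is a leaf exactly once in each tree. The boundary is a cycle of $4d$ segments, and those used by $\T^+$ alternate with those used by $\T^-$. Along a side of the board this holds because the colors alternate. At a corner it holds because the two segments are perpendicular sides of the same square. So the two trees use the two perfect matchings of the boundary cycle, and each boundary point is a leaf exactly once in each tree.

Hence $\T^+$ and $\T^-$ have the same leaf monomials, and we identify their leaves accordingly. They then have the same parametrization. Each has $(2d^2-3d+1)+d^2+2d=3d^2-d+1$ florets, and one more leaf than florets. Let $\C$ be their equivalence class.

\emph{Step 3: the parametrization is unique.} No split is possible, since both stages have two labels. Each label is absent from the monomial of some corner of the board, and that atom visits both stages $d$ times. So no label has the count vector of a stage, and no merge is possible in any tree with this parametrization. By Theorem~\ref{thm:main}(c), every member of $\C$ has this parametrization. This proves (a).

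\emph{Step 4: the gap.} In any $\U\in\C$, the leaves of greatest depth are the boundary points, each occurring once. They come in pairs of siblings, and siblings are adjacent grid points. As $d\ge2$, adjacent boundary points are consecutive on the boundary cycle. So the deepest florets of $\U$ form one of the two perfect matchings of that cycle. Let $\C^\pm$ consist of the trees with the same matching as $\T^\pm$.

Take $\U^\pm\in\C^\pm$, and put $\Delta_s=q_s^{\U^+}-q_s^{\U^-}$ and $\Delta_t=q_t^{\U^+}-q_t^{\U^-}$. By~\eqref{eq:q} we have $(\sigma-1)\Delta_s+(\tau-1)\Delta_t=0$. Since $\sigma-1$ and $\tau-1$ are coprime, there is a polynomial $g$ with
\[
\Delta_t=(\sigma-1)g,\qquad \Delta_s=(1-\tau)g .
\]
Let $G$ be the sum of the black squares minus the sum of the white squares. The polynomial $\Delta_t$ has no terms of degree above $2d-1$. Its part of degree $2d-1$ is the sum of the vertical boundary sides of black squares, minus that of white squares. This equals $\sigma G$, because the interior segments in $\sigma G$ cancel. So $g$ has degree $2d-2$ and leading homogeneous part $G$.

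Let $g'$ be the part of $g$ of degree $2d-3$. The parts of $\Delta_t$ and $\Delta_s$ of degree $2d-2$ are then $\sigma g'-G$ and $G-\tau g'$. Substitute $x_0=y_0=1$ and $x_1=y_1=-1$. Then $\sigma$ and $\tau$ vanish, every monomial becomes $\pm1$, and $G$ becomes $d^2$. Therefore $\|\Delta_s\|_1\ge d^2$ and $\|\Delta_t\|_1\ge d^2$, which proves (b). Finally, $d^2>(3d^2-d+1)/3$.
\end{proof}

\begin{bsp}\label{bsp:twelve}
For $d=2$ the two trees have twelve atoms, with pairwise distinct monomials:
\begin{align*}
\T^+&:\ x_0\bigl(y_0(x_0\tau+x_1)+y_1(y_0+y_1\sigma)\bigr)+x_1\bigl(y_0(y_0\sigma+y_1)+y_1(x_0+x_1\tau)\bigr),\\
\T^-&:\ x_0\bigl(y_0(y_0\sigma+y_1)+y_1(x_0\tau+x_1)\bigr)+x_1\bigl(y_0(x_0+x_1\tau)+y_1(y_0+y_1\sigma)\bigr).
\end{align*}
No swap joins $\C^+$ to $\C^-$, since the gap is at least $4$. The more general operators of~\cite{GS} do not help if each step is to preserve the model. In a binary tree their na\"ive swaps are among our swaps. Their resizes contract or expand a subgraph, which changes the number of florets, whereas every member of $\C$ has eleven. So the theorem of~\cite{GS} fails as soon as a stage may be visited twice.
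\end{bsp}

A resize can alter many florets while involving only a few stages. One might therefore look for further operators of that kind. These are also insufficient.

\begin{prop}\label{prop:stages}
For every $m\ge3$ there is an equivalence class whose members all have the same parametrization, with $m$ stages, and which is the union of two nonempty sets $\C^+$ and $\C^-$ with the following property. For all $\U^+\in\C^+$ and $\U^-\in\C^-$, we have $q_s^{\U^+}\ne q_s^{\U^-}$ for every stage $s$.
\end{prop}

\begin{proof}
Take stages $s_i=\{x_i,y_i\}$ with indices modulo $m$, and put $M=\prod_ix_i^2y_i$. For $i=1,\dots,m$, choose a word $e_i$ which begins $x_1\cdots x_{i-1}y_i$ and has monomial $M/(x_ix_{i+1})$. Any two of these words first differ in the two labels of one stage. Their prefixes, together with the siblings of these prefixes, therefore form a staged tree of height $3m-2$ in which each $e_i$ is a leaf.

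At each $e_i$, attach $x_i+y_i(x_{i+1}+y_{i+1})$ to form $\T^+$, and $x_{i+1}+y_{i+1}(x_i+y_i)$ to form $\T^-$. In both trees the new leaves have the monomials
\[
\frac M{x_i},\qquad M\frac{y_i}{x_i},\qquad M\frac{y_iy_{i+1}}{x_ix_{i+1}}\qquad(i=1,\dots,m).
\]
Identifying leaves accordingly gives the trees the same parametrization. The deepest leaves visit each stage three times and use each label at most twice. As in Step~3 above, the whole class has this parametrization.

Index the deepest leaves by the sets $\{i\}$ and $\{i,i+1\}$. In any tree of the class, the sets of two siblings differ in exactly one element. So the sibling pairs form one of the two perfect matchings of a cycle of length $2m$, and this defines $\C^\pm$. The unique deepest floret in stage $s_j$ has monomial $My_{j-1}/(x_{j-1}x_j)$ in one case and $My_{j+1}/(x_jx_{j+1})$ in the other. These differ because $m\ge3$.
\end{proof}

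\section{Discussion}\label{sec:disc}

We have seen that equivalence of staged trees has two layers. Passing between parametrizations of a model requires only swaps and resizes, for all trees. Passing between trees with one parametrization requires only swaps if the trees are square-free. In general it amounts to moving among the nonnegative solutions of~\eqref{eq:q}, and local moves can be blocked by nonnegativity, as they can for contingency tables with fixed margins~\cite{DiS}. Padding removes this obstruction.

The imset also settles score equivalence. Fix $\alpha\in\R^\Omega_{>0}$, and give the stages independent Dirichlet priors with hyperparameters $\ip{a_x}{\alpha}$. A sample with counts $u$ then has marginal likelihood
\[
\prod_b\left(\frac{\Gamma(\ip{b}{\alpha+u})}{\Gamma(\ip{b}{\alpha})}\right)^{\mu_\T(b)}.
\]
By Theorem~\ref{thm:main}(b), this depends only on the model. For constant $\alpha$ it is the BDepu score of Hughes, Strong and Shenvi~\cite{HSS}, who proved its invariance for square-free trees using~\cite{GS}. The invariance thus holds for all staged trees.

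Two algorithmic questions remain open. The padded trees in the proof of Theorem~\ref{thm:main}(d) can be exponentially large, and we do not know whether trees of polynomial size always suffice. We also do not know the complexity of deciding whether two given equivalent trees with repeated stages are connected by swaps and resizes alone.

\begin{thebibliography}{99}

\bibitem{Ch}
D.~M. Chickering (1995). A transformational characterization of equivalent Bayesian network structures. In \emph{Proceedings of the Eleventh Conference on Uncertainty in Artificial Intelligence}, 87--98.

\bibitem{CC}
P.~Clarke and D.~A. Cox (2020). Moment maps, strict linear precision, and maximum likelihood degree one. \emph{Adv. Math.} \textbf{370}, 107233.

\bibitem{DiS}
P.~Diaconis and B.~Sturmfels (1998). Algebraic algorithms for sampling from conditional distributions. \emph{Ann. Statist.} \textbf{26}, 363--397.

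\bibitem{DMS}
E.~Duarte, O.~Marigliano and B.~Sturmfels (2021). Discrete statistical models with rational maximum likelihood estimator. \emph{Bernoulli} \textbf{27}, 135--154.

\bibitem{DS}
E.~Duarte and L.~Solus (2021). Representation of context-specific causal models with observational and interventional data. arXiv:2101.09271.

\bibitem{GBRS}
C.~G\"orgen, A.~Bigatti, E.~Riccomagno and J.~Q. Smith (2018). Discovery of statistical equivalence classes using computer algebra. \emph{Internat. J. Approx. Reason.} \textbf{95}, 167--184. arXiv:1705.09457.

\bibitem{GMN}
C.~G\"orgen, A.~Maraj and L.~Nicklasson (2022). Staged tree models with toric structure. \emph{J. Symbolic Comput.} \textbf{113}, 242--268. arXiv:2107.04516.

\bibitem{GS}
C.~G\"orgen and J.~Q. Smith (2018). Equivalence classes of staged trees. \emph{Bernoulli} \textbf{24}(4A), 2676--2692. arXiv:1512.00209.

\bibitem{HSS}
C.~Hughes, P.~Strong and A.~Shenvi (2022). Score equivalence for staged trees. arXiv:2206.15322.

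\bibitem{Huh}
J.~Huh (2014). Varieties with maximum likelihood degree one. \emph{J. Algebr. Stat.} \textbf{5}, 1--17.

\bibitem{SA}
J.~Q. Smith and P.~E. Anderson (2008). Conditional independence and chain event graphs. \emph{Artificial Intelligence} \textbf{172}, 42--68.

\bibitem{Sta}
S.~Staton, D.~Stein, H.~Yang, N.~L. Ackerman, C.~E. Freer and D.~M. Roy (2018). The Beta-Bernoulli process and algebraic effects. In \emph{Proceedings of ICALP 2018}. arXiv:1802.09598.

\bibitem{St}
M.~Studen\'y (2005). \emph{Probabilistic Conditional Independence Structures}. Springer, London.

\end{thebibliography}
\end{document}
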